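\documentclass[12pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title[A short proof of the gcd growth theorem]
{A short proof of Matsuzawa's theorem on generalized greatest common divisors along orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a smooth projective variety $X$ over $\QQ$, and let $Y$ be a closed subscheme of codimension $c$ over which every iterate of $f$ is finite. We give a short proof that
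\[
\lim_{n\to\infty}\frac{h_Y(f^n(x))}{h_H(f^n(x))}=0
\]
for any ample height $h_H$, provided that the orbit of $x$ is generic and $d_c(f)^{1/c}<\alpha_f(x)$. This is a theorem of Matsuzawa, who also assumed $Y$ to be pure dimensional and regularly embedded when $f$ is not a morphism. The proof rests on one count of sections along a complete intersection, which bounds both the numerator from above and the denominator from below.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $N$ over $\QQ$, let $H$ be an ample divisor on it, and let $f\colon X\dashrightarrow X$ be a dominant rational map. Silverman \cite{Sil} attached a height function $h_Y$ to each proper closed subscheme $Y\subset X$. It generalizes the logarithm of the greatest common divisor: if $Y$ is the origin of $\mathbb A^2\subset\PP^2$, then $h_Y(a,b)=\log\gcd(a,b)+O(1)$ for integers $a,b$ not both zero.

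When $Y$ has codimension at least two, one expects $h_Y$ to be negligible compared with $h_H$ along typical orbits of $f$. Results of this kind were derived from Vojta's conjecture in \cite{Huang,MatVojta}, and Matsuzawa \cite{MatGCD} then found an unconditional criterion. The purpose of this paper is to give a simpler proof of that criterion. We first recall the notions that enter its statement.

\begin{definition}[Generic orbits]
Write $I_f$ for the indeterminacy locus of $f$, and $X_f(\QQ)$ for the set of points $x\in X(\QQ)$ such that none of $x,f(x),f^2(x),\dots$ lies in $I_f$. The orbit $O_f(x)$ of such a point is \emph{generic} if it is infinite and has only finitely many points in each proper closed subset of $X$.
\end{definition}

\begin{definition}[Dynamical degrees]
Let $\pi_1,\pi_2$ be the projections from the graph of $f^k$ to $X$. For $0\le i\le N$, put
\[
\deg_i(f^k)=(\pi_1^*H^{N-i}\cdot\pi_2^*H^i),\qquad
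d_i(f)=\lim_{k\to\infty}\deg_i(f^k)^{1/k}.
\]
The limit exists, is at least $1$, and does not depend on $H$; see \cite{Dang}.
\end{definition}

\begin{definition}[Iteratively finite locus, {\cite{MatAD,MatGCD}}]\label{def:back}
Let $X_f^{\rm fin}$ be the largest open subset of $X$ whose inverse image in the graph of $f$, under the second projection, is finite over it and contains no point lying above $I_f$. Define dense open subsets of $X$ by
\[
U_0=X,\qquad U_{k+1}=U_k\setminus f^k\bigl(f^{-k}(U_k)\setminus X_f^{\rm fin}\bigr),
\]
where $f^{-k}(U_k)$ is taken in $X\setminus I_{f^k}$, and put $X_f^{\rm back}=\bigcap_kU_k$. The construction makes
\begin{equation}\label{eq:finite}
f^k\colon f^{-k}(U_k)\longrightarrow U_k
\end{equation}
a finite morphism for each $k$, and we use nothing else about it.
\end{definition}

If $f$ is a morphism, then $X_f^{\rm back}=X$. Indeed, $f^*$ is then injective, hence bijective, on $N^1(X)_{\mathbb R}$, so $f$ contracts no curve and is finite.

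\begin{definition}[Arithmetic degree]
For $x\in X_f(\QQ)$ with generic orbit, put
\[
\alpha_f(x)=\limsup_{n\to\infty}\max\{1,h_H(f^n(x))\}^{1/n}.
\]
This does not depend on $H$ or $h_H$. The upper limit is in fact a limit \cite{MatAD}, as our argument will show again (Remark \ref{rem:limit}).
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a smooth projective variety of dimension $N$ over $\QQ$. Let $Y\subset X$ be a proper closed subscheme of dimension $l$, and put $c=N-l$. Assume $Y\subset X_f^{\rm back}$, which is automatic if $f$ is a morphism. Suppose that $x\in X_f(\QQ)$ satisfies the following:
\begin{itemize}
\item $O_f(x)$ is generic;
\item $d_c(f)^{1/c}<\alpha_f(x)$.
\end{itemize}
Then every Weil height $h_H$ attached to an ample divisor $H$ satisfies
\[
\lim_{n\to\infty}\frac{h_Y(f^n(x))}{h_H(f^n(x))}=0.
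\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.5]{MatGCD}. There, unless $f$ is a morphism, $Y$ is also required to be pure dimensional and regularly embedded.
\end{remark}

We keep the overall plan of \cite{MatGCD}. Write $h_n=h_H(f^n(x))$ and choose $\gamma,\beta$ with $d_c(f)^{1/c}<\gamma<\beta<\alpha_f(x)$. For large fixed $k$ and $n\to\infty$, one shows that
\begin{equation}\label{eq:plan}
h_Y(f^n(x))\le\gamma^kh_{n-k}+O(1)
\qquad\text{and}\qquad
h_{n-k}\le C\beta^{-k}h_n,
\end{equation}
with $C$ independent of $k$. We simplify the proofs of both inequalities.

The first comes from a divisor that vanishes to high order along $f^{-k}(Y)$. This way of bounding a generalized gcd was used by Garc\'ia-Fritz and Pasten \cite[Theorem 3.1]{GP} for finite sets of points. Barrios \cite{Bar} proposed an extension to positive dimension; see \cite[Section 1]{MatGCD} for a gap in that argument. In \cite{MatGCD}, the vanishing conditions are counted by means of hyperplane sections, blow-ups, a uniform Riemann--Roch estimate and Segre classes, and the resulting terms are compared by log concavity of the dynamical degrees. We instead enlarge $f^{-k}(Y)$, on a resolution of $f^k$, to a complete intersection of members of a base point free linear system. Such enlargements also occur in \cite{MatGCD}, as auxiliary steps. Our observation is that the conormal bundle of the enlargement embeds in a trivial bundle, so that the count reduces to counting monomials (Lemma \ref{lem:count}). In codimension one this is the usual proof of Siu's bigness criterion \cite[Theorem 2.2.15]{Laz}. Filtrations given by regular sequences are also a familiar tool in gcd estimates for integral points; see for example \cite{WY}.

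For the second inequality, \cite{MatGCD} quotes \cite[Theorem 2.2 and Lemma 2.4]{MatAD}, which depend on Xie's recursive inequalities and estimates of mixed degrees \cite{Xie}. From these works and \cite{MW} we borrow the idea of evaluating a big combination of pull-backs of $H$ along the orbit, but we use none of their results. We find a suitable combination by the pigeonhole principle (Lemma \ref{lem:pigeon}) and finish with a maximum principle for sequences. No dynamical degree appears in this step. (A different discrete maximum principle is applied to degree sequences in \cite{Hu}.)

\medskip
\noindent{\bf Convention.}
Varieties are irreducible and reduced, and everything is defined over $\QQ$. The ideal sheaf of a closed subscheme $Z$ is $\cI_Z$. We use the following standard facts.
\begin{itemize}
\item \emph{Heights} (\cite[Part B]{HS}, \cite[Theorem 2.1]{Sil}). Besides Weil's height machine and Northcott's theorem, we need three properties. The function $h_Z$ is bounded below outside $Z$, and is a Weil height for $Z$ if $Z$ is an effective Cartier divisor. For a surjective morphism $q$ of projective varieties, $h_{q^{-1}(Z)}=h_Z\circ q+O(1)$ outside $q^{-1}(Z)$. If $D$ is an effective Cartier divisor with $\cI_D\subset\cI_Z^r$, then $rh_Z\le h_D+O(1)$ outside $D$.
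\item \emph{Resolution} (\cite{Hir}). Given finitely many rational self-maps $g_i$ of $X$, there is a birational morphism $p\colon V\to X$, with $V$ smooth and projective, such that all $g_i\circ p$ are morphisms and $p$ is an isomorphism over the locus where all $g_i$ are defined. We say that $p$ resolves the $g_i$.
\item \emph{Asymptotic Riemann--Roch} (\cite[Proposition 1.31]{Deb}). If $A$ is a nef line bundle on a projective scheme $W$ of dimension $d$, then $h^0(W,mA)=(A^d)m^d/d!+O(m^{d-1})$.
\item \emph{Regular sequences} (\cite[Theorem II.8.21A]{Har}). Let $R$ be a regular local ring and $J=(s_1,\dots,s_c)$ a proper ideal with $\dim R/J=\dim R-c$. Then $s_1,\dots,s_c$ is a regular sequence, and its monomials of degree $j$ form a basis of $J^j/J^{j+1}$ over $R/J$.
\end{itemize}

\section{Two height inequalities and proof of the main theorem}

In this section we establish the two inequalities \eqref{eq:plan} and deduce Theorem \ref{thm:main}. Both come from the next lemma.

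\begin{lemma}\label{lem:count}
Let $V$ be a smooth projective variety of dimension $N$, let $A,B$ be base point free divisors on $V$, and let $1\le c\le N$. Let $Z\subset V$ be a closed subscheme of dimension at most $N-c$ such that $\cI_Z(B)$ is globally generated. If $t>0$ satisfies
\begin{equation}\label{eq:t}
t^c(A^N)>\binom Nc(A^{N-c}\cdot B^c),
\end{equation}
then $h_Z\le t\,h_A+O(1)$ on a non-empty open subset of $V$.
\end{lemma}

\begin{proof}
Choose $s_1,\dots,s_c\in H^0(V,\cI_Z(B))$ one after another, so that $s_{i+1}$ vanishes identically on no irreducible component of $\{s_1=\dots=s_i=0\}$. This is possible because, for $i<c$, these components have dimension $N-i$ and so are not contained in $Z$. The zero scheme $W$ of $s_1,\dots,s_c$ contains $Z$ and is a complete intersection of class $B^c$. (It may be empty, in which case all terms involving $W$ below are zero.)

Put $\cJ=\cI_W$. The monomials of degree $j$ in $s_1,\dots,s_c$ identify $\cJ^j/\cJ^{j+1}$ with a direct sum of copies of $\cO_W(-jB)$, one for each monomial. Since $B$ is base point free, it has a section vanishing at no associated point of $W$, and the $j$-th power of that section embeds $\cO_W(-jB)$ in $\cO_W$. There are $\binom{r+c-1}{c}$ monomials of degree less than $r$. Filtering $\cO_V/\cJ^r$ by the powers of $\cJ$ therefore gives
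\begin{equation}\label{eq:count}
h^0\bigl(V,\cO_V(mA)\otimes\cO_V/\cJ^r\bigr)\le\binom{r+c-1}{c}\,h^0\bigl(W,\cO_W(mA)\bigr)
\end{equation}
for all $m,r\ge1$.

Take $r=\lceil m/t\rceil$ and let $m\to\infty$. By asymptotic Riemann--Roch, the right side of \eqref{eq:count} is
\[
t^{-c}\binom Nc(A^{N-c}\cdot B^c)\frac{m^N}{N!}+O(m^{N-1}),
\]
whereas $h^0(V,mA)=(A^N)m^N/N!+O(m^{N-1})$. By \eqref{eq:t}, the latter is strictly larger for large $m$. Fix such an $m$. Then there is $D\in|mA|$ with $\cI_D\subset\cJ^r\subset\cI_Z^r$, so $rh_Z\le mh_A+O(1)$ outside $D$. Since $m/r\le t$ and $h_A$ is bounded below outside $D$, the lemma follows.
\end{proof}

For the rest of the section, let $X,f,Y,c,H$ be as in Theorem \ref{thm:main}, and let $x\in X_f(\QQ)$ have generic orbit. Put
\[
x_n=f^n(x),\qquad h_n=h_H(x_n).
\]
The points $x_n$ are distinct and are defined over one number field, so $h_n\to\infty$ by Northcott's theorem. Hence the theorem is unaffected if we replace $H$ by a multiple or add a bounded function to $h_H$. We thus assume that $H$ is very ample, that $\cI_Y(H)$ is globally generated, and that $h_H\ge1$.

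Inequalities such as that of Lemma \ref{lem:count} can be evaluated along the orbit. Namely, suppose that $p\colon V\to X$ resolves some iterates of $f$, and let $V^\circ\subset V$ be non-empty and open. By genericity, for all large $n$ the point $x_n$ has a unique preimage $\tilde x_n\in V$, and $\tilde x_n\in V^\circ$. If $f^k\circ p$ is a morphism, it sends $\tilde x_n$ to $x_{n+k}$.

\begin{proposition}\label{prop:gcd}
Let $\gamma>d_c(f)^{1/c}$. For each sufficiently large $k$ there is a constant $C_k$ such that
\[
h_Y(x_n)\le\gamma^kh_{n-k}+C_k
\]
for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Let $k$ be so large that $\gamma^{kc}(H^N)>\binom Nc\deg_c(f^k)$. Let $p\colon V\to X$ resolve $f^k$, and put
\[
q=f^k\circ p,\qquad A=p^*H,\qquad B=q^*H,\qquad Z=q^{-1}(Y).
\]
Then \eqref{eq:t} holds with $t=\gamma^k$. The sheaf $\cI_Z(B)$ is a quotient of $q^*(\cI_Y(H))$, so it is globally generated.

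The map $p$ identifies $f^{-k}(U_k)$ with a non-empty open subset of the irreducible set $q^{-1}(U_k)$. This subset is also closed, because \eqref{eq:finite} is proper. So it is all of $q^{-1}(U_k)$, and $q$ is finite over $U_k$. As $Y\subset U_k$, we get $\dim Z\le N-c$.

Lemma \ref{lem:count} now gives $h_Y\circ q\le\gamma^k\,h_H\circ p+O(1)$ on a non-empty open subset of $V$. Evaluate this at $\tilde x_{n-k}$.
\end{proof}

We turn to the growth of $h_n$. For this we need only the case $c=1$ of Lemma \ref{lem:count}, with $Z\in|B|$ and hence $\cI_Z(B)\simeq\cO_V$. It says that
\begin{equation}\label{eq:siu}
t(A^N)>N(A^{N-1}\cdot B)\quad\Longrightarrow\quad h_B\le t\,h_A+O(1)
\end{equation}
on a non-empty open subset of $V$.

\begin{lemma}\label{lem:pigeon}
Let $B_0,\dots,B_N$ be base point free divisors on a smooth projective variety $V$ of dimension $N$, with $(B_0^N)>0$. Then there is an index $j$ such that
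\[
h_{B_j}\le(N+1)\sum_{i\ne j}h_{B_i}+O(1)
\]
on a non-empty open subset of $V$.
\end{lemma}

\begin{proof}
Put $A=\sum_iB_i$. The $N+1$ numbers $(A^{N-1}\cdot B_i)$ add up to $(A^N)\ge(B_0^N)>0$, so $(A^{N-1}\cdot B_j)\le(A^N)/(N+1)$ for some $j$. Thus \eqref{eq:siu} applies to $B=B_j$ with $t=\frac{N+1}{N+2}>\frac N{N+1}$. It gives $(N+2)h_{B_j}\le(N+1)\sum_ih_{B_i}+O(1)$, which is the assertion.
\end{proof}

We will apply this to weighted pull-backs of $H$. We have no control over $j$, so the weights are chosen to make every value of $j$ useful.

\begin{proposition}\label{prop:growth}
Let $1<\beta<\alpha_f(x)$. There is $C>0$ such that
\[
h_{n-k}\le C\beta^{-k}h_n\qquad\text{for all }n\ge k\ge0.
\]
\end{proposition}

\begin{proof}
First, there is $M\ge1$ such that
\begin{equation}\label{eq:step}
h_{n+1}\le Mh_n\qquad\text{for all }n\ge0.
\end{equation}
Indeed, let $p$ resolve $f$, and apply \eqref{eq:siu} to $A=p^*H$ and $B=(f\circ p)^*H$ with $t$ large. We get $h_{n+1}\le th_n+O(1)$ for large $n$, which implies \eqref{eq:step} because $h_n\ge1$.

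Put $R=(N+1)^2$. Fix an integer $e\ge1$ so large that $a=\lceil\beta^e\rceil$ satisfies $aR^{2N}<\alpha_f(x)^e$. Now let $p\colon V\to X$ resolve $f^e,f^{2e},\dots,f^{Ne}$, and apply Lemma \ref{lem:pigeon} to
\[
B_i=w_i\,(f^{ie}\circ p)^*H,\qquad w_i=a^{N-i}R^{N^2-i^2}\qquad(0\le i\le N).
\]
Let $j$ be the resulting index, and put $\lambda=(aR^{2j})^{1/e}$. Then $\beta\le\lambda<\alpha_f(x)$. Since $i^2-j^2=2j(i-j)+(i-j)^2$, we have
\[
w_i/w_j=\lambda^{-(i-j)e}R^{-(i-j)^2}\le\lambda^{-(i-j)e}/R\qquad(i\ne j).
\]
Put $u_n=\lambda^{-n}h_n$ and $K=Ne$. Evaluate the inequality of Lemma \ref{lem:pigeon} at $\tilde x_{n-je}$ and divide by $w_j$. For large $n$ this gives
\begin{align*}
h_n&\le\frac{N+1}{R}\sum_{i\ne j}\lambda^{-(i-j)e}\,h_{n+(i-j)e}+O(1)\\
&\le\frac N{N+1}\,\lambda^n\max_{|\nu-n|\le K}u_\nu+O(1).
\end{align*}
As $h_n\to\infty$, the error term is eventually less than $h_n/(N+1)$. So there is $n_0\ge K$ such that
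\begin{equation}\label{eq:max}
u_n<\max_{|\nu-n|\le K}u_\nu\qquad\text{for all }n\ge n_0.
\end{equation}

The sequence $(u_n)$ is unbounded because $\lambda<\alpha_f(x)$. Choose $n_1$ with $u_{n_1}>\max\{u_0,\dots,u_{n_0}\}$. Given $n\ge n_1$, let $u_m$ be a largest term among $u_0,\dots,u_{n+K}$. Then $m>n_0$ by the choice of $n_1$, so \eqref{eq:max} at the index $m$ rules out $m\le n$. Hence $n<m\le n+K$. By \eqref{eq:step} and $\lambda>1$,
\[
u_{n-k}\le u_m\le M^Ku_n\qquad(0\le k\le n).
\]
That is, $h_{n-k}\le M^K\lambda^{-k}h_n\le M^K\beta^{-k}h_n$. Enlarging the constant covers the finitely many pairs $(n,k)$ with $n<n_1$.
\end{proof}

\begin{remark}\label{rem:limit}
Taking $k=n$ and letting $\beta\to\alpha_f(x)$ shows that $h_n^{1/n}$ converges to $\alpha_f(x)$; the case $\alpha_f(x)=1$ is trivial. This recovers, for smooth $X$, the existence of the arithmetic degree of a generic orbit proved in \cite{MatAD}.
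\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\gamma,\beta$ with $d_c(f)^{1/c}<\gamma<\beta<\alpha_f(x)$, and let $C$ be given by Proposition \ref{prop:growth}. For each large $k$, Propositions \ref{prop:gcd} and \ref{prop:growth} yield
\[
\limsup_{n\to\infty}\frac{h_Y(x_n)}{h_n}
\le\limsup_{n\to\infty}\frac{\gamma^kh_{n-k}+C_k}{h_n}
\le C\Bigl(\frac\gamma\beta\Bigr)^k.
\]
Letting $k\to\infty$ shows that the upper limit is at most $0$. The lower limit is at least $0$, since $h_Y$ is bounded below outside $Y$, $x_n\notin Y$ for large $n$, and $h_n\to\infty$.
\end{proof}

\section{Examples}

The two examples below are not needed for the proof. The first shows why it matters that $W$ in Lemma \ref{lem:count} is a global complete intersection and not merely a local one.

\begin{example}
Let $Z\subset\PP^3$ be a curve. If $Z$ is the complete intersection of two surfaces of equal degree, the proof of Lemma \ref{lem:count} produces non-zero sections of $\cI_Z^r(m)$ with $m/r$ arbitrarily close to $(3\deg Z)^{1/2}$.

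Now let $S=\{F=0\}$ be the Fermat surface of degree $d\ge2$, let $L\subset S$ be a line, and let $Z$ be the divisor $dL$ on $S$. Then $Z$ is regularly embedded in $\PP^3$ and has degree $d$. We claim that a non-zero section $G$ of $\cI_Z^r(m)$ can exist only if $m/r\ge d$.

Write $G=F^sG'$ with $F\nmid G'$. The claim is clear if $s\ge r$, so let $s<r$. At the generic point of $L$ we have $\cI_Z=(F,y^d)$, where $F,y$ are regular parameters. Hence $G'\in\cI_Z^{r-s}$ there, and $(m-sd)H-d(r-s)L$ is an effective class on $S$, where $H$ is the hyperplane class. The planes through $L$ show that $H-L$ is base point free on $S$, and $(H\cdot(H-L))=(L\cdot(H-L))=d-1$. Intersecting with $H-L$ gives $m-sd\ge d(r-s)$, as claimed.
\end{example}

\begin{example}
The hypothesis $Y\subset X_f^{\rm back}$ was used only to bound $\dim Z$ in Proposition \ref{prop:gcd}. Matsuzawa \cite[Example 3.1]{MatGCD} shows that it cannot be omitted. He takes the self-map of $\PP^2$ given by $f(u,v)=(u^2v,v^3)$, with $Y$ the origin and $x=(3,2)$. The orbit is generic and $d_2(f)^{1/2}=\sqrt6<3=\alpha_f(x)$, but the quotient of heights tends to $1$. Here every iterate of $f$ contracts the line $v=0$ to $Y$. Thus $Z$ contains a curve, and Lemma \ref{lem:count} does not apply with $c=2$.
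\end{example}

\end{document}
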